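\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amscd,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zt}{{\mathbb{Z}_2}}
\newcommand{\arr}{\mathcal{H}}
\newcommand{\comp}{\mathcal{M}(\arr)}
\newcommand{\td}{\mathfrak{t}^d}
\newcommand{\tn}{\mathfrak{t}^n}
\newcommand{\tk}{\mathfrak{t}^k}
\newcommand{\G}{\Gamma}
\newcommand{\SR}{\operatorname{SR}}

\begin{document}

\noindent
{\LARGE\bf The equivariant cohomology of a hypertoric\smallskip\\
variety, one circle at a time}\bigskip\\
Claude. Autonomous unpublished manuscript
\bigskip

{\small
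\begin{quote}
\noindent{\em Abstract.}
We give a short proof of Harada and Proudfoot's presentation of the integral
$T^d\times S^1$-equivariant cohomology of a smooth hypertoric variety. One
coordinate circle acts on the level set of the hyperk\"ahler moment map with
orbit space the level set for the deleted arrangement, and with fixed set the
level set for the restricted arrangement. Comparing two long exact sequences
then gives a monomial basis for the cohomology, and the presentation follows. No
prior computation for toric or hypertoric varieties is used. We also recover the
$S^1$-equivariant cohomology and the equivariant deformation of the
Orlik-Solomon algebra.
\end{quote}
}
\bigskip

A smooth arrangement $\arr$ of $n$ cooriented affine hyperplanes in $\R^d$
determines a hypertoric variety $M$, on which the torus $T^d$ acts \cite{BD}.
Konno showed that $H^*_{T^d}(M)$ is the Stanley-Reisner ring of the matroid of
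$\arr$ \cite{K2}, and he also computed $H^*(M)$ \cite{K1}. Harada and Proudfoot
studied a further circle action on $M$. Their main result is a presentation of
$H^*_{T^d\times S^1}(M)$, which records the positions of the hyperplanes as well
as the matroid \cite[4.4]{HP}.

The relations in this presentation are easy to check. The work lies in showing
that no generators or relations are missing. In \cite{HP} this is deduced from
Konno's theorem, which rests on the toric geometry of the core of $M$, together
with an equivariant formality statement proved by Morse theory. One can instead
pass to the Lawrence toric variety and use the theory of semiprojective toric
varieties of Hausel and Sturmfels (see \cite{HS} and \cite[4.12]{HP}). Fisher
\cite{Fi} reaches the rational cohomology through Morse theory for the
norm-square of the moment map, once a gradient estimate has been established.
The shortest earlier proof of Konno's equivariant theorem that we know is
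Proudfoot's \cite[3.2.2]{P1}. It deforms $M$ to an affine bundle over a
non-Hausdorff toric space, and then quotes the homotopy type and the equivariant
cohomology of the complement of a coordinate subspace arrangement from
\cite{BP}. The extra circle does not act on the deformed variety, so that proof
replaces only the first of the two inputs to \cite{HP}.

The purpose of this note is to replace both inputs by a single induction on $n$
(Proposition \ref{basis}), whose only tools are tubular neighborhoods, excision,
and the long exact sequence of a pair. It works over $\Z$, and it carries the
extra circle along at no cost. It needs no compactness hypothesis, whereas the
proof in \cite{HP} is written out when the associated toric variety is compact
and nonempty, with an indication of how to remove this assumption. Konno's
theorems come out as corollaries.

The ingredients have a history. Deletion and restriction is a standard method
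for complements of arrangements (see \cite{OT}, and \cite{DPW} for a setting
close to ours), and to our knowledge Konno's analysis of the core also proceeds
by induction on the hyperplanes. The closest precedent for our geometric step is
the work of Dancer and Swann \cite[\S4]{DS}, who use the Hopf map to compare a
hyperk\"ahler manifold with its modification (for a hypertoric variety, the
addition of a hyperplane) and find the change in the second Betti number.
Dancso, McBreen, and Shende \cite{DMS} construct deletion-contraction sequences
for multiplicative analogues of hypertoric varieties. The point of the present
proof is to make the comparison on the level set, equivariantly for the whole
torus, where the sequences split for a trivial reason.

Section \ref{level} describes the level set. Section \ref{cohomology} proves the
presentation and derives from it the $S^1$-equivariant cohomology. In Section
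\ref{os} we run the same argument over the real numbers to obtain the
application to the Orlik-Solomon algebra given in \cite{HP}.

\section{Hypertoric varieties and their level sets}\label{level}

Let $a_1,\ldots,a_n$ be primitive integer vectors spanning $\td$. They define a
surjection $\beta:\tn\to\td$, and we write $T^k$ for the kernel of the induced
map $T^n\to T^d$ and $\iota:\tk\to\tn$ for the inclusion. Fix
$\tilde\alpha\in(\tn)^*=\R^n$, and consider the affine functions
$\ell_i(p)=\langle p,a_i\rangle+\tilde\alpha_i$ on $V=(\td)^*$. Put
$$H_i=\{\ell_i=0\},\qquad F_i=\{\ell_i\geq0\},\qquad G_i=\{\ell_i\leq0\},\qquad
H_S=\bigcap_{i\in S}H_i,$$
with $H_\emptyset=V$. The arrangement $\arr=(\ell_1,\ldots,\ell_n)$ is {\em
simple} if $\{a_i\}_{i\in S}$ is linearly independent whenever
$H_S\neq\emptyset$. It is {\em smooth} if each such set is moreover part of a
basis of the lattice $\td_\Z$.

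Everything is built from the map
$$\nu:\C^2\to\R\times\C,\qquad
\nu(z,w)=\Big(\tfrac12\big(|z|^2-|w|^2\big),\,zw\Big).$$
This is the cone on the Hopf fibration. It is proper and surjective, it is a
submersion away from the origin, and its fibers are the orbits of the circle
action $t(z,w)=(tz,t^{-1}w)$.

The hypertoric variety of $\arr$ is $M=N/T^k$, where $N\subseteq\C^n\times\C^n$
is the level set on which $\iota^*$ takes the vector $(\nu(z_i,w_i))_{i\leq n}$
to $(\iota^*\tilde\alpha,0)$. Since $\ker\iota^*$ is the image of the injection
$\beta^*$, we may write
\begin{equation}\label{N}
N=N(\arr)=\big\{(p,q,z,w)\ \big|\
\nu(z_i,w_i)=\big(\ell_i(p),a_i(q)\big)\text{ for all }i\big\},
\end{equation}
where $p\in V$ and $q\in V\otimes\C$. The group $\G=T^n\times S^1$ acts by
$$(t,\tau)\cdot(p,q,z,w)=(p,\,\tau q,\,tz,\,\tau t^{-1}w).$$
Let $u_i$ and $x$ be the equivariant Euler classes of the characters $t_i$ and
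$\tau$, so that $H^*_\G(pt)=\Z[u_1,\ldots,u_n,x]$. We use the same letters for
their images in the cohomology of any $\G$-space. Coefficients are in $\Z$
unless we say otherwise.

At a given point of $N$, let $S=\{i\mid z_i=w_i=0\}$. Then $p\in H_S$, and the
stabilizer of the point in $T^n$ is the coordinate torus $T^S$. If $\arr$ is
smooth, this torus injects into $T^d$. Hence $T^k$ acts freely on $N$, and
\begin{equation}\label{free}
H^*_{T^d\times S^1}(M)=H^*_\G(N).
\end{equation}

For the induction we allow $\arr$ to be any simple list of affine functions
$\ell_i$, with linear parts $a_i$, on any real affine space $V$. In particular
$\ell_i$ may be a nonzero constant, in which case $H_i$ is empty. Formula
\eqref{N} still defines a $\G$-space, with $q$ in the complexified space of
translations of $V$. It is a manifold, because its equations have independent
differentials: for $i\notin S$ we may vary $(z_i,w_i)$, where $\nu$ is a
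submersion, and for $i\in S$ we may vary $(p,q)$, since $\{a_i\}_{i\in S}$ is
independent.

The {\em deletion} $\arr'$ is the list $(\ell_1,\ldots,\ell_{n-1})$ on $V$, and
the {\em restriction} $\arr''$ is the same list on $H_n$. Both are simple. Write
$N'=N(\arr')$ and $N''=N(\arr'')$, with $N''=\emptyset$ if $H_n=\emptyset$.
Write $\G=\G'\times C$, where $C$ is the last coordinate circle of $T^n$.

\begin{lemma}\label{circle}
There are $\G'$-equivariant identifications $N/C=N'$ and $N^C=N''$, and $C$ acts
freely on $N\smallsetminus N^C$.
\end{lemma}

\begin{proof}
The map $\pi:N\to N'$ that forgets $(z_n,w_n)$ is the pullback of $\nu$ along
$(\ell_n(p),a_n(q)):N'\to\R\times\C$. It is therefore a proper surjection whose
fibers are the $C$-orbits. The action of $C$ is free unless $z_n=w_n=0$. On that
locus it is trivial, and the last equation in \eqref{N} becomes
$\ell_n(p)=a_n(q)=0$, which leaves the definition of $N''$.
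\end{proof}

Call $S$ a {\em circuit} if it is minimal with $H_S=\emptyset$. The equations
$\ell_i=0$ for $i\in S$ are then inconsistent, so $\sum_{i\in S}c_i\ell_i=1$ for
some real numbers $c_i$, all nonzero by minimality. Setting
$S_1=\{i\mid c_i>0\}$ and $S_2=\{i\mid c_i<0\}$, we get
\begin{equation}\label{split}
\bigcap_{i\in S_1}G_i\ \cap\bigcap_{j\in S_2}F_j=\emptyset.
\end{equation}
No other splitting of $S$ has this property. Indeed, at a point of
$H_{S\smallsetminus\{i\}}$ we have $\ell_i=1/c_i$, and this forces the side on
which $i$ must be placed.

\section{Equivariant cohomology}\label{cohomology}

Let $I\subseteq\Z[u_1,\ldots,u_n,x]$ be the ideal generated by the elements
$$r_S=\prod_{i\in S_1}u_i\,\prod_{j\in S_2}(x-u_j),$$
where $S$ ranges over the circuits of $\arr$. For $\xi\in(\td_\Z)^*$, put
$\theta_\xi=\sum_i\langle\xi,a_i\rangle u_i$. When $\arr$ is smooth, these are
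exactly the integral elements of $\ker\iota^*$. We will prove the following two
theorems.

\begin{theorem}[{\cite[4.4]{HP}}]\label{main}
If $M$ is the hypertoric variety of a smooth arrangement, then
$$H^*_{T^d\times S^1}(M)\cong\Z[u_1,\ldots,u_n,x]\big/I.$$
\end{theorem}

\begin{theorem}[{\cite[4.5]{HP}}]\label{second}
Under the same hypothesis,
$$H^*_{S^1}(M)\cong H^*_{T^d\times S^1}(M)\big/
\big\langle\theta_\xi\mid\xi\in(\td_\Z)^*\big\rangle.$$
\end{theorem}

We begin with a standard fact about group actions (compare \cite[VII.1]{Br}).

\begin{lemma}\label{relative}
Let a compact Lie group $\G=\G'\times C$ act smoothly on a manifold $Y$, with
$C$ acting freely away from its fixed set $Y^C$. Then pullback is an isomorphism
$H^*_{\G'}(Y/C,Y^C)\to H^*_\G(Y,Y^C)$.
\end{lemma}

\begin{proof}
The closed submanifold $Y^C$ has an invariant open tubular neighborhood $U$.
Both $U$ and $U/C$ deformation retract equivariantly onto $Y^C$, so we may
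replace the two pairs by $(Y/C,U/C)$ and $(Y,U)$. Now excise $Y^C$ from both. On
what remains $C$ acts freely, so $\G$-equivariant cohomology agrees with the
$\G'$-equivariant cohomology of the quotient.
\end{proof}

Call a monomial in $u_1,\ldots,u_n$ {\em admissible} for $\arr$ if
$H_S\neq\emptyset$, where $S$ indexes the variables that occur in it.

\begin{proposition}\label{basis}
For any simple arrangement, the admissible monomials form a basis of $H^*_\G(N)$
over $\Z[x]$.
\end{proposition}

\begin{proof}
We use induction on $n$. If $n=0$, then $N$ is an affine space and
$H^*_\G(N)=\Z[x]$.

Let $n>0$. Since $C$ acts trivially on $N''$, we have
$H^*_\G(N'')=H^*_{\G'}(N'')[u_n]$. The map $\pi$ of Lemma \ref{circle} induces a
map between the long exact sequences of the pairs $(N',N'')$ and $(N,N'')$:
$$\begin{CD}
0 @>>> H^*_{\G'}(N',N'') @>>> H^*_{\G'}(N') @>>> H^*_{\G'}(N'') @>>> 0\\
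@. @VV{\cong}V @VV{\pi^*}V @VVV\\
0 @>>> H^*_{\G}(N,N'') @>>> H^*_{\G}(N) @>>> H^*_{\G'}(N'')[u_n] @>>> 0.
\end{CD}$$
The rows are short exact because, by induction, the rings on the right are
generated by $x$ and the classes $u_i$, which come from the cohomology of a
point and therefore extend. The left vertical map is an isomorphism by Lemma
\ref{relative}, and the right one is the inclusion of the constant polynomials.
The snake lemma gives an exact sequence of $\Z[x]$-modules
$$0\longrightarrow H^*_{\G'}(N')\longrightarrow H^*_\G(N)\longrightarrow
\bigoplus_{j\geq1}u_n^j\,H^*_{\G'}(N'')\longrightarrow0.$$

An admissible monomial for $\arr$ either omits $u_n$, or has the form $u_n^jm$
with $j\geq1$ and $m$ omitting $u_n$. Those of the first kind are exactly the
admissible monomials for $\arr'$, so by induction they form a basis of the left
term. Those of the second kind are exactly the ones for which $m$ is admissible
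for $\arr''$, so they map to a basis of the right term. (If $H_n=\emptyset$
there are none, and the right term is zero.) Together they form a basis of
$H^*_\G(N)$.
\end{proof}

\begin{proof}[\bf Proof of \ref{main}]
We first check the relations, by the argument of \cite{HP}. On $N$, the equation
$z_i=0$ implies $p\in G_i$, and $w_j=0$ implies $p\in F_j$. By \eqref{split},
the functions $(z_i)_{i\in S_1}$ and $(w_j)_{j\in S_2}$ have no common zero, for
any circuit $S$. They form a nowhere vanishing equivariant section of a sum of
line bundles with Euler classes $u_i$ and $x-u_j$, so $r_S=0$ in $H^*_\G(N)$. We
thus have a ring homomorphism
$$\kappa:\Z[u_1,\ldots,u_n,x]/I\longrightarrow H^*_\G(N).$$

A monomial that is not admissible is divisible by $\prod_{i\in S}u_i$ for some
circuit $S$, and $r_S$ equals $\pm\prod_{i\in S}u_i$ plus terms of lower degree
in the $u$ variables. By induction on that degree, the admissible monomials span
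the source of $\kappa$ over $\Z[x]$. By Proposition \ref{basis}, $\kappa$ takes
this spanning set to a basis, so $\kappa$ is an isomorphism. The theorem follows
from \eqref{free}.
\end{proof}

\begin{example}
Take $V=\R$, $\ell_1=p$, and $\ell_2=1-p$, so that $M=T^*\C P^1$. The deletion
contributes the basis elements $1,u_1,u_1^2,\ldots$. The restriction is a point
on which $\ell_1=1$, and it contributes $u_2,u_2^2,\ldots$. Since
$\ell_1+\ell_2=1$, the remaining monomials are removed by the relation $u_1u_2$.
If we take $\ell_2=p-1$ instead, the basis is the same, but now
$\ell_1-\ell_2=1$ and the relation is $u_1(x-u_2)$.
\end{example}

To pass to Theorem \ref{second} we need the classical fact that the
Stanley-Reisner ring of a matroid is Cohen-Macaulay \cite{St}. We include a
proof of the integral form that we use. Let $a=(a_1,\ldots,a_n)$ be a list of
vectors, possibly zero, in a lattice $L$ of rank $d$. Assume that it is {\em
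unimodular}, meaning that every maximal independent sublist is a basis of $L$.
Let $\SR(a)$ be the quotient of $\Z[u_1,\ldots,u_n]$ by the products
$\prod_{i\in S}u_i$ over dependent sets $S$. It is a module over
$A=\operatorname{Sym}L^*$, with $\xi$ acting as $\theta_\xi$.

\begin{lemma}\label{cm}
$\SR(a)$ is a graded free $A$-module.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=d$, then $\SR(a)=A$. Otherwise, reorder so that
$a'=(a_1,\ldots,a_{n-1})$ still spans. If $a_n=0$, then $\SR(a)=\SR(a')$. If
not, let $a''$ be the image of $a'$ in the lattice $L/\Z a_n$, which is again
unimodular. Sorting monomials by whether they contain $u_n$ gives an exact
sequence of $A$-modules
$$0\longrightarrow\SR(a'')[u_n]\stackrel{u_n}{\longrightarrow}\SR(a)
\longrightarrow\SR(a')\longrightarrow0.$$
The right term is free by induction. Choose a basis $\xi_1,\ldots,\xi_d$ of
$L^*$ with $\langle\xi_j,a_n\rangle=\delta_{jd}$. By induction $\SR(a'')$ is
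free over $\Z[\xi_1,\ldots,\xi_{d-1}]$. Since $\theta_{\xi_d}-u_n$ lies in
$\SR(a'')$, the left term is the polynomial ring $\SR(a'')[\theta_{\xi_d}]$,
which is free over $A$. Hence so is the middle term.
\end{proof}

\begin{proof}[\bf Proof of \ref{second}]
Let $R=H^*_{T^d\times S^1}(M)$. Because $\arr$ is simple, $H_S$ is empty exactly
when $\{a_i\}_{i\in S}$ is dependent, so $R/xR=\SR(a)$ by Theorem \ref{main}.
Because $\arr$ is smooth, Lemma \ref{cm} gives a homogeneous $A$-basis of this
ring. Lift it to homogeneous elements of $R$. The lifts span $R$ over $A[x]$, by
induction on degree. They are independent because $x$ is not a zero divisor
(Proposition \ref{basis}), so that any relation can be divided by $x$ until it
is nontrivial modulo $x$. Thus $R$ is free over
$A[x]=H^*_{T^d\times S^1}(pt)$.

Now forget the circle factors of $T^d$ one at a time. Each step replaces the
Borel construction by a circle bundle over it, whose Euler class is, up to sign,
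$\theta_\xi$ for the next member $\xi$ of a basis of $(\td_\Z)^*$. By freeness
this class is not a zero divisor modulo the earlier ones, so the Gysin sequence
shows that the cohomology ring is replaced by its quotient by $\theta_\xi$.
After $d$ steps we reach $H^*_{S^1}(M)$.
\end{proof}

\begin{remark}
The same Gysin argument, applied to $x$, shows that setting $x=0$ in Theorems
\ref{main} and \ref{second} gives Konno's presentations of $H^*_{T^d}(M)$ and
$H^*(M)$.
\end{remark}

\begin{remark}\label{orbifold}
The proof that $\kappa$ is an isomorphism used only simplicity. If $\arr$ is
rational and simple but not smooth, then $T^k$ acts on $N$ with finite
stabilizers, so \eqref{free} holds over $\Q$. So does Lemma \ref{cm}, with $L$
replaced by $L\otimes\Q$. Both theorems therefore hold for hypertoric orbifolds
with rational coefficients, as observed in \cite[4.12]{HP}.
\end{remark}

\section{The equivariant Orlik-Solomon algebra}\label{os}

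Let $\comp$ be the complement of the complexified hyperplanes, on which $\Zt$
acts by complex conjugation. In this section all coefficients are in $\Zt$, and
$u_i$ and $x$ have degree one. The following theorem is proved in
\cite[5.5]{HP} for smooth arrangements, by comparing $M$ with its real locus.
Arbitrary real arrangements are treated in \cite{P2}.

\begin{theorem}\label{orlik}
For any simple real arrangement,
$$H^*_{\Zt}(\comp;\Zt)\cong\Zt[u_1,\ldots,u_n,x]\Big/
\Big(I+\big\langle u_i(x-u_i)\mid i\leq n\big\rangle\Big).$$
\end{theorem}

\begin{proof}
Take $q$, $z$, and $w$ to be real in \eqref{N}, and let
$\G=\{\pm1\}^n\times\{\pm1\}$. On $\R^2$ the map $\nu$ is
$z+\sqrt{-1}\,w\mapsto\frac12(z+\sqrt{-1}\,w)^2$. It is a proper surjection onto
$\R^2$ and a submersion away from the origin, and its fibers are the orbits of
$\{\pm1\}$. So the proofs of Lemma \ref{circle}, Proposition \ref{basis}, and
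Theorem \ref{main} apply word for word, with top Stiefel-Whitney classes in
place of Euler classes. They give $H^*_\G(N)=\Zt[u_1,\ldots,u_n,x]/I$.

For $J\subseteq\{1,\ldots,n\}$, let $Y_J\subseteq N$ be the open set where
$(z_i,w_i)\neq0$ for all $i\in J$. We claim that, for every simple arrangement,
$$H^*_\G(Y_J)=H^*_\G(N)\big/\big\langle u_i(x-u_i)\mid i\in J\big\rangle.$$
We use induction on $|J|$. After reordering, it is enough to pass from a set $J$
not containing $n$ to $J\cup\{n\}$. This removes from $Y_J$ the zero set $Y''$
of $(z_n,w_n)$, which is the space $Y_J$ for $\arr''$. The section $(z_n,w_n)$
vanishes transversely, because $d\nu=0$ at the origin and so $z_n$ and $w_n$ do
not enter the linearized equations along $Y''$. Hence the class of $Y''$ is
$e=u_n(x-u_n)$. Consider the Thom-Gysin sequence
$$\cdots\longrightarrow H^{*-2}_\G(Y'')\longrightarrow H^*_\G(Y_J)
\longrightarrow H^*_\G(Y_{J\cup\{n\}})\longrightarrow\cdots.$$
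The first map, followed by restriction to $Y''$, is multiplication by the monic
polynomial $e$ on $H^*_{\G'}(Y'')[u_n]$. It is therefore injective, so the
second map is onto. By induction $H^*_\G(Y'')$ is generated by $x$ and the
$u_i$, so the projection formula shows that the image of the first map is the
ideal generated by $e$. This proves the claim.

When $J=\{1,\ldots,n\}$, the group $\{\pm1\}^n$ acts freely on $Y_J$, and
$p+\sqrt{-1}\,q$ identifies the quotient with $\comp$. The remaining factor of
$\G$ negates $q$, so it acts by complex conjugation.
\end{proof}

\end{document}
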